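# A short proof of the existence of blow-up steady states of the Keller–Segel system on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmedou, Bartsch and Hu proved that every $C^1$-stable critical set of a Kirchhoff–Routh function gives steady states of the Keller–Segel system that blow up at interior and boundary points of a Riemann surface. We give a short, self-contained proof. We hold the bubbles in place by a finite-rank change of the Green function, invert the model linear operator by an explicit formula, and obtain the gradient of the reduced energy from one integration by parts.

## 1. Introduction

Let $(\Sigma,g)$ be a compact connected Riemann surface with smooth, possibly empty, boundary, area element $dA$ and distance $d$. We study

$$
-\Delta_g u+\beta u=\lambda\Big(\frac{Ve^u}{\int_\Sigma Ve^u\,dA}-\frac1{|\Sigma|}\Big)\ \text{ in }\mathring\Sigma,\qquad \partial_\nu u=0\ \text{ on }\partial\Sigma. \tag{1}
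$$

We assume that $V$ is continuous on $\Sigma$ and $C^1$ on $\{V>0\}$, and that $-\beta$ is not a positive Neumann eigenvalue of $-\Delta_g$. In particular, every $\beta\ge0$ is allowed. Let $G$ be the symmetric Green function, defined by

$$
(-\Delta_g+\beta)G(\cdot,x')=\delta_{x'}-|\Sigma|^{-1},\qquad \partial_\nu G(\cdot,x')=0,\qquad \int_\Sigma G(\cdot,x')\,dA=0 .
$$

Fix integers $k,l\ge0$ with $n=k+l\ge1$, and let $m=2k+l$. Put $\kappa_i=8\pi$ for $i\le k$ and $\kappa_i=4\pi$ for $k<i\le n$. Let $\Xi$ be the manifold of all $\xi\in\mathring\Sigma^k\times(\partial\Sigma)^l$ with distinct entries and $V(\xi_i)>0$ for all $i$. On $\Xi$ define

$$
F(\xi)=\sum_i\kappa_i^2R(\xi_i)+\sum_{i\ne j}\kappa_i\kappa_jG(\xi_i,\xi_j)+2\sum_i\kappa_i\log V(\xi_i),
$$

where $R(\xi_i)=\lim_{x\to\xi_i}\big(G(x,\xi_i)+\frac4{\kappa_i}\log d(x,\xi_i)\big)$.

A compact set $K$ of critical points of $F$ is *$C^1$-stable* if, for every closed neighbourhood $U$ of $K$, every $C^1$ function on $\Xi$ that is sufficiently close to $F$ in $C^1(U)$ has a critical point in $U$.

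**Theorem.** *Let $K\subset\Xi$ be a $C^1$-stable critical set of $F$. For every small $\varepsilon>0$ there are a solution $(u_\varepsilon,\lambda_\varepsilon)$ of (1) and a point $\xi^\varepsilon\in\Xi$ such that, as $\varepsilon\to0$,*

$$
\operatorname{dist}(\xi^\varepsilon,K)\to0,\qquad \lambda_\varepsilon\to4\pi m,\qquad u_\varepsilon=-2\sum_i\log\big(\varepsilon^2+d(\cdot,\xi^\varepsilon_i)^2\big)+O(1)
$$

*uniformly on $\Sigma$. Along a subsequence, $\xi^\varepsilon\to\xi\in K$, the functions $u_\varepsilon$ blow up precisely at $\xi_1,\dots,\xi_n$, and*

$$
\frac{\lambda_\varepsilon Ve^{u_\varepsilon}}{\int_\Sigma Ve^{u_\varepsilon}dA}\,dA\ \rightharpoonup\ \sum_{i\le k}8\pi\delta_{\xi_i}+\sum_{i>k}4\pi\delta_{\xi_i}\quad\text{as measures.}
$$

The solutions lie in $W^{2,p}$ for all $p<\infty$, and they are smooth if $V$ is.

### Previous work

For $\beta\ge0$ and smooth $V\ge0$ with finitely many zeros, this is the main theorem of Ahmedou, Bartsch and Hu [1, Theorem 1.1]. It builds on constructions for the planar Dirichlet problem [5, 8, 11], the planar Neumann problem [9], closed surfaces [10], and the Neumann problem on surfaces with $\beta=0$ [12].

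The proof in [1] is the only one I know at this generality. It follows the Lyapunov–Schmidt scheme of [11]. It uses projected bubbles and their derivatives, the Moser–Trudinger inequality, a blow-up argument with a special test function for the linearized operator, and a $C^1$ expansion of the energy. In the arXiv version these rest on twelve lemmas of asymptotic estimates. The recent constructions [4, 6] for related equations also use Lyapunov–Schmidt reductions. The analysis in [3] concerns $\beta=0$ and assumes that $F$ is a Morse function.

### What is new

The contribution is the proof; the slightly weaker hypotheses are a by-product. We still reduce to a function on $\Xi$, but all the tools just listed are replaced by three observations.

1. **Pinning.** Subtracting a finite-rank kernel from $G$ holds the bubbles at $\xi$. The resulting equation has no constraints or projections, and it depends on $\xi$ only through that kernel.
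2. **An explicit inverse.** In $L^2$ of the bubble measure, the linearized operator is a small perturbation of $T(I-S)$. Here $T$ is a fixed invertible operator. The operator $S$ contains the divergent logarithm and all interactions between bubbles, and $S^2=0$.
3. **No energy expansion.** The derivative of the reduced energy has an exact formula that involves no $\xi$-derivative of the solution. Its limit follows from concentration of the density.

Several ingredients are borrowed. Using the density as the unknown comes from the statistical mechanics of vortices [7]. Removing a kernel by a finite-rank term is a classical device of E. Schmidt (see [15]). The choice of scales (5) and the nondegeneracy of the bubble, which we reprove, are standard [5, 8, 11]. The symmetrization in Section 5 was used by Senba, Suzuki and Ohtsuka [13, 14] to analyse given blow-up sequences.

Apart from basic functional analysis, we quote three classical facts.

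* **(A)** Every point of $\Sigma$ is the centre of a *chart*: a holomorphic coordinate onto a disc about $0$, or onto an upper half-disc for a boundary point. Charts are smooth up to $\partial\Sigma$ and map it into $\mathbb R$ (see [16]).
* **(B)** For $1<p<\infty$ and $f\in L^p(\Sigma)$ with mean $\bar f$, the function $h=\int G(\cdot,x')f(x')\,dA$ is the unique mean-zero Neumann solution of $(-\Delta_g+\beta)h=f-\bar f$, and $\|h\|_{W^{2,p}}\le C\|f\|_{L^p}$ [2]. In particular, $\|h\|_{C^1}\le C\|f\|_{L^3}$.
* **(C)** The solutions of $-\Delta\psi=2\psi$ on the unit sphere $S^2$ are the linear functions.

## 2. Coordinates

We identify $\mathbb R^2$ with $\mathbb C$ and write $a\cdot b$ for the real scalar product. For $i\le k$ put

$$
\Pi_i=M_i=\mathbb C,\qquad \Gamma_i(y,y')=-\tfrac1{2\pi}\log|y-y'| .
$$

For $i>k$ put

$$
\Pi_i=\{\operatorname{Im}y\ge0\},\qquad M_i=\mathbb R,\qquad \Gamma_i(y,y')=-\tfrac1{2\pi}\log|y-y'|-\tfrac1{2\pi}\log|y-\bar y'| .
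$$

Thus $M_i$ is the space of directions in which $\xi_i$ can move. In both cases

$$
\Gamma_i(ty,ty')=\Gamma_i(y,y')-\tfrac4{\kappa_i}\log t\qquad(t>0). \tag{2}
$$

**Lemma 1.** *The function $G$ is $C^1$ off the diagonal. In an interior or boundary chart, with $\Gamma$ the kernel of the corresponding type, $G-\Gamma$ is jointly $C^1$. In particular, $|G|\le C(1+|\log d|)$ and $|\nabla G|\le C/d$.*

*Proof.* Let $\chi$ be a radial cut-off in the chart $y$, equal to $1$ on a given smaller open concentric (half-)disc $B$. For $x'\in B$, the function $P_{x'}=\chi\,\Gamma(y(\cdot),y(x'))$ satisfies the Neumann condition. By conformal invariance,

$$
(-\Delta_g+\beta)P_{x'}=\delta_{x'}+f_{x'},
$$

where $f_{x'}-\beta P_{x'}$ is smooth in $(x,x')$. Both $P_{x'}$ and $f_{x'}$ depend continuously on $x'$ in $L^3$. By (B), $G(\cdot,x')-P_{x'}$ depends continuously on $x'$ in $C^1(\Sigma)$. This gives joint continuity of the functions in the statement and of their $x$-gradients. Symmetry gives the same for the $x'$-gradients. ∎

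Given $\xi\in\Xi$ and charts $y_i$ centred at the points $\xi_i$, define $C^1$ functions $w_i$ and $H_{ij}$ near the origin by

$$
V\,dA=w_i(y)\,dy,\qquad G(x,x')=\delta_{ij}\Gamma_i(y,y')+H_{ij}(y,y'), \tag{3}
$$

where $y=y_i(x)$ and $y'=y_j(x')$. If $g=e^{\varphi}|dy|^2$, then $w_i=Ve^\varphi$, and $R=H_{ii}(t,t)+2\varphi(t)/\kappa_i$ at the point with coordinate $t\in M_i$. Hence, in these coordinates,

$$
F(t_1,\dots,t_n)=\sum_{i,j}\kappa_i\kappa_jH_{ij}(t_i,t_j)+2\sum_i\kappa_i\log w_i(t_i). \tag{4}
$$

We need charts that move with $\xi$. Cover $\mathring\Sigma$ by interior charts $z_\alpha$, or $\partial\Sigma$ by boundary charts, and take a subordinate partition of unity $\theta_\alpha$. For $x$ near $p$ set

$$
\phi_p(x)=\sum_\alpha\theta_\alpha(p)\,dz_\alpha(p)^{-1}\big(z_\alpha(x)-z_\alpha(p)\big)\in T_p\Sigma .
$$

This is smooth in $(p,x)$ and holomorphic in $x$, with $\phi_p(p)=0$ and $d\phi_p(p)=\mathrm{id}$. In the boundary case it maps $\partial\Sigma$ into $T_p\partial\Sigma$. So it gives a chart once $T_p\Sigma$ is identified with $\mathbb C$ by an oriented orthonormal frame, with the inward normal as second vector on $\partial\Sigma$. In the interior we choose frames locally smoothly in $p$. Two choices differ by a rotation, which will not affect the kernel $G_\xi$ or the measure $\mu$ used below.

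We take $y_i=\phi_{\xi_i}/\tau_i(\xi)$, with $\tau_i>0$ determined by

$$
\log w_i(0)+\sum_j\kappa_jH_{ij}(0,0)=\log8 . \tag{5}
$$

By (2), dividing the $i$-th chart by $\tau_i$ adds $2\log\tau_i-4\log\tau_i$ to the left side of the $i$-th equation and leaves the other equations unchanged. So $\tau_i$ exists, is unique, and is $C^1$ in $\xi$.

Fix an open set $\Omega$ with $K\subset\Omega\Subset\Xi$. Fix $r>0$ so small that, for all $\xi\in\overline\Omega$, the sets $D_i=\{|y_i|\le r\}$ are disjoint (half-)discs on which $V>0$. Put $D=\bigcup D_i$.

On these sets, $\log w_i$, $H_{ij}$ and their gradients are jointly continuous in $(\xi,y,y')$. Indeed, the passage from a fixed chart to $y_i$ is a holomorphic map $h$ depending continuously on $\xi$, extended by Schwarz reflection if $i>k$. It changes $\log|y-y'|$ by the smooth function $\log\big|\frac{h(y)-h(y')}{y-y'}\big|$. By compactness, these functions and gradients are therefore uniformly bounded and equicontinuous.

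From now on $\varepsilon$ is small, $\Lambda=|\log\varepsilon|$, and all estimates are uniform in $\xi\in\Omega$.

## 3. One bubble

Let $b(z)=8(1+|z|^2)^{-2}$, so that $\int_{\Pi_i}b\,dz=\kappa_i$. For $t>0$ and $c\in M_i$,

$$
\int_{\Pi_i}\Gamma_i(y,y')\,\frac{8t^2\,dy'}{(t^2+|y'-c|^2)^2}=-2\log\big(t^2+|y-c|^2\big). \tag{6}
$$

In the plane, the difference of the two sides is harmonic and tends to $0$ at infinity. The half-plane case follows by reflection.

Fix a smooth radial function $\eta\ge0$, equal to $1$ near $0$ and compactly supported in $\{|z|<1\}$. Define $\zeta_i:\Pi_i\to M_i$ by

$$
\zeta_i(z)=\eta(z)\,z\quad(i\le k),\qquad \zeta_i(z)=\eta(z)\operatorname{Re}z\quad(i>k).
$$

By oddness, $\zeta_i$ has integral zero against radial functions. On $L^2(\Pi_i,b\,dz)$ define

$$
T_i\psi=\psi-\int_{\Pi_i}\Gamma_i(\cdot,z')\,\psi(z')\,b(z')\,dz'+\zeta_i\cdot\int_{\Pi_i}\zeta_i\,\psi\, b\,dz' .
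$$

Let $s=(s_0,s_1,s_2):\mathbb C\to S^2$ be the inverse stereographic projection:

$$
s_0=\frac{|z|^2-1}{|z|^2+1},\qquad (s_1,s_2)=\frac{2z}{1+|z|^2}.
$$

**Lemma 2.** *The operator $T_i$ is invertible, $T_is_0=1$, and $\int_{\Pi_i}s_0\,b\,dz=0$.*

*Proof.* Let $\zeta_i^j$ be the components of $\zeta_i$, where $j\in\{1,2\}$ if $i\le k$ and $j=1$ if $i>k$. At $(t,c)=(1,0)$, the derivatives of the density in (6) with respect to $t$ and $c_j$ are $2s_0b$ and $2s_jb$. Its mass is constant, so $\int s_0b\,dz=0$. Differentiating (6) and using oddness gives

$$
T_is_0=1,\qquad T_is_j=\gamma_i\zeta_i^j,\qquad\text{where }\gamma_i=\int_{\Pi_i}\zeta_i^1s_1b\,dz>0 . \tag{7}
$$

The operator $T_i-I$ is self-adjoint and Hilbert–Schmidt, so it suffices to prove that $T_i$ is injective. Let $T_i\psi=0$. Pairing with $s_0$ and $s_j$ gives $\int\psi b\,dz=0$ and $\int\zeta_i\psi b\,dz=0$. Extend $\psi$ evenly to $\mathbb C$ if $i>k$. Then

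$$
\psi(z)=-\frac1{2\pi}\int_{\mathbb C}\log|z-z'|\,\psi(z')\,b(z')\,dz' .
$$

Let $d\omega$ be the area element of $S^2$. We have $b\,dz=2\,d\omega$ and $4|z-z'|^2=|s-s'|^2(1+|z|^2)(1+|z'|^2)$. Since $\psi$ has mean zero, it follows that

$$
\psi(s)=-\frac1{2\pi}\int_{S^2}\log|s-s'|\;2\psi(s')\,d\omega(s')+\text{const}.
$$

Up to a constant, $-\frac1{2\pi}\log|s-s'|$ is the Green function of $S^2$. So $-\Delta\psi=2\psi$, and (C) gives $\psi=c_0s_0+\sum_jc_js_j$, with $s_2$ excluded by evenness if $i>k$. By (7), $0=T_i\psi=c_0+\gamma_i\sum_jc_j\zeta_i^j$. Hence all coefficients vanish. ∎

## 4. The pinned equation

Put $Z_i=\zeta_i(y_i/\varepsilon)$ on $D_i$ and $Z_i=0$ elsewhere. Define

$$
G_\xi(x,x')=G(x,x')-\sum_iZ_i(x)\cdot Z_i(x').
$$

The *pinned equation* for $u\in C(\Sigma)$ is

$$
u=\int_\Sigma G_\xi(\cdot,x')\rho(x')\,dA,\qquad \rho=\varepsilon^2Ve^u. \tag{8}
$$

Equivalently,

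$$
u=\int_\Sigma G(\cdot,x')\rho(x')\,dA-\sum_ia_i\cdot Z_i,\qquad a_i=\int_\Sigma Z_i\,\rho\,dA\in M_i. \tag{9}
$$

By (B), bounded solutions lie in every $W^{2,p}$, hence in $C^1(\Sigma)$. If $a=(a_1,\dots,a_n)$ vanishes and $\lambda:=\int\rho\,dA\ne0$, then $(u,\lambda)$ solves (1).

To compare (8) with Section 3, we put the surface and the model planes in one measure space. Let $Y$ be the disjoint union of $\Pi_1,\dots,\Pi_n$ and $\Sigma\setminus D$. Identify $D_i$ with $\{|y|\le r\}\subset\Pi_i$, so that $\Sigma\subset Y$. Set

$$
d\mu=\frac{8\varepsilon^2\,dy}{(\varepsilon^2+|y|^2)^2}\ \text{ on }\Pi_i,\qquad d\mu=\varepsilon^2dA\ \text{ on }\Sigma\setminus D,
$$

and write $\|\cdot\|$ for the norm of $L^2(Y,\mu)$ and for the operator norm on it. In the variable $z=y/\varepsilon$ we have $d\mu=b\,dz$ on $\Pi_i$. Direct integration gives

$$
\mu(Y\setminus D)\le C\varepsilon^2,\qquad\int_{D_i}|y|\,d\mu\le C\varepsilon,\qquad\int_{D_i}|y|^2d\mu\le C\varepsilon^2\Lambda. \tag{10}
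$$

**Proposition 3.** *For small $\varepsilon$ there is a $C^1$ map $\Omega\ni\xi\mapsto u_\xi\in C(\Sigma)$ such that $u_\xi$ solves (8),*

$$
\rho\,dA=(1+\psi)\,d\mu\ \text{ on }\Sigma\quad\text{with}\quad\|\psi\|\le C\varepsilon\Lambda^2, \tag{11}
$$

*and $u_\xi=-2\sum_i\log(\varepsilon^2+d(\cdot,\xi_i)^2)+O(1)$.*

*Proof.* Define the model kernel

$$
G_0(y,y')=\delta_{ij}\big[\Gamma_i(y,y')-\zeta_i(y/\varepsilon)\cdot\zeta_i(y'/\varepsilon)\big]+H_{ij}(0,0)\quad\text{on }\Pi_i\times\Pi_j .
$$

Extend $G_\xi$ and $G_0$ by zero to $Y\times Y$, and let $\mathcal G$ and $\mathcal G_0$ be their integral operators on $L^2(Y,\mu)$. Let $q=\varepsilon^2V\,dA/d\mu$ on $\Sigma$ and $q=0$ elsewhere. Through $u=\mathcal G(1+\psi)$, equation (8) is equivalent to

$$
1+\psi=q\,e^{\mathcal G(1+\psi)}. \tag{12}
$$

**Step 1: the inverse of $I-\mathcal G_0$.** On $L^2(\Sigma\setminus D)$ this operator is the identity. On $\bigoplus_iL^2(\Pi_i,b\,dz)$, formula (2) gives

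$$
\big((I-\mathcal G_0)\psi\big)_i=T_i\psi_i-\sum_jA_{ij}\int_{\Pi_j}\psi_jb\,dz,\qquad A_{ij}=H_{ij}(0,0)+\frac{4\Lambda}{\kappa_i}\delta_{ij}.
$$

Put $T=\bigoplus_iT_i$ and $(S\psi)_i=s_0\sum_jA_{ij}\int\psi_jb\,dz$. Since $T_is_0=1$, we have $I-\mathcal G_0=T(I-S)$. Since $\int s_0b\,dz=0$, we have $S^2=0$. So the inverse is $(I+S)T^{-1}$. As $T$ depends on neither $\varepsilon$ nor $\xi$,

$$
\|(I-\mathcal G_0)^{-1}\|\le C\Lambda. \tag{13}
$$

**Step 2: three estimates.** We claim that

$$
\sup|\mathcal G\psi|\le C\Lambda\|\psi\|,\qquad\|\mathcal G-\mathcal G_0\|\le C\varepsilon\Lambda,\qquad\|qe^{\mathcal G1}-1\|\le C\varepsilon\Lambda. \tag{14}
$$

By Lemma 1 and the definition of $G_0$,

$$
|G_\xi|\le C\Big(\Lambda+\log^+\frac\varepsilon d\Big),\qquad |G_0|\le C\Big(\Lambda+\log^+\frac{\varepsilon}{|y-y'|}+\log(1+|y|)+\log(1+|y'|)\Big).
$$

As functions of the second variable, the $\log^+$ terms are bounded in $L^2(\mu)$, because $\mu$ has density at most $C\varepsilon^{-2}$. Hence

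$$
\|G_\xi(x,\cdot)\|\le C\Lambda,\qquad\|G_0(y,\cdot)\|\le C\big(\Lambda+\log(1+|y|)\big). \tag{15}
$$

The first estimate in (14) follows by Cauchy–Schwarz.

For the second, we bound the Hilbert–Schmidt norm. On $D_i\times D_j$,

$$
G_\xi-G_0=H_{ij}(y,y')-H_{ij}(0,0)=O(|y|+|y'|), \tag{16}
$$

whose square has integral $O(\varepsilon^2\Lambda)$ by (10). Outside $D\times D$, one of the two variables lies in $Y\setminus D$. There the density of $\mu$ is $\varepsilon^2$ or at most $8\varepsilon^2|y|^{-4}$. By symmetry and (15), this region contributes $O(\varepsilon^2\Lambda^2)$.

For the third, let $y\in D_i$. The same density bounds show that $Y\setminus D$ contributes $O(\varepsilon^2)$ to $\mathcal G1(y)$ and to $\mathcal G_01(y)$. So (16) and (10) give $\mathcal G1=\mathcal G_01+O(|y|+\varepsilon)$. Computing $\mathcal G_01$ from (6), (5) and the oddness of $\zeta_i$, we get

$$
\mathcal G1=-2\log(\varepsilon^2+|y|^2)+\log\frac8{w_i(0)}+O(|y|+\varepsilon)\quad\text{on }D_i. \tag{17}
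$$

Since $q=\frac18w_i(y)(\varepsilon^2+|y|^2)^2$ on $D_i$, we have $qe^{\mathcal G1}=1+O(|y|+\varepsilon)$ there.

For $x\in\Sigma\setminus D$, the function $G_\xi(x,\cdot)=G(x,\cdot)$ is bounded on the sets $\{|y_j|\le r/2\}$, and $d\mu\le C\varepsilon^2dA$ on the rest of $\Sigma$. Thus

$$
\mathcal G1=O(1)\quad\text{on }\Sigma\setminus D, \tag{18}
$$

and $qe^{\mathcal G1}=O(1)$ on $Y\setminus D$. Now (10) gives the third estimate.

**Step 3: contraction.** Equation (12) reads $\psi=\Phi(\psi)$, where

$$
\Phi(\psi)=(I-\mathcal G_0)^{-1}(f-1-\mathcal G_0\psi),\qquad f=qe^{\mathcal G1}e^{\mathcal G\psi}.
$$

The derivative of $\Phi$ is

$$
\Phi'(\psi)h=(I-\mathcal G_0)^{-1}\big[(f-1)\,\mathcal Gh+(\mathcal G-\mathcal G_0)h\big].
$$

On the ball $\|\psi\|\le\sqrt\varepsilon$, (14) gives $\|f-1\|\le C\Lambda\sqrt\varepsilon$. By (13) and (14),

$$
\|\Phi'(\psi)\|\le C\Lambda^3\sqrt\varepsilon\le\tfrac12,\qquad\|\Phi(0)\|\le C\varepsilon\Lambda^2 .
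$$

So $\Phi$ has a unique fixed point in this ball, and it satisfies $\|\psi\|\le C\varepsilon\Lambda^2<\sqrt\varepsilon$. Put $u_\xi=\mathcal G(1+\psi)$ on $\Sigma$. Its stated form follows from (17), (18) and $\sup|\mathcal G\psi|=o(1)$.

**Step 4: differentiability.** Here $\varepsilon$ is fixed, and no uniform bound is needed. The map

$$
(\xi,u)\mapsto u-\int G_\xi(\cdot,x')\,\varepsilon^2V(x')e^{u(x')}\,dA
$$

is $C^1$ from $\Omega\times C(\Sigma)$ to $C(\Sigma)$. Its $u$-derivative at $u_\xi$ is $h\mapsto h-\mathcal G(fh)$, a compact perturbation of the identity by (B). If $h=\mathcal G(fh)$, then $fh$ is a fixed vector of $\Phi'(\psi)$, so $fh=0$ and $h=0$. The implicit function theorem therefore gives a $C^1$ branch of solutions $\tilde u_{\xi'}$ through $u_\xi$.

The number $\|qe^{\tilde u_{\xi'}}-1\|$, computed with the $q$ and $\mu$ belonging to $\xi'$, is continuous in $\xi'$ by dominated convergence. Indeed, $\mu(Y\setminus\Sigma)$ is constant, while $d\mu/dA$ lies between two positive constants and is continuous in $\xi'$ off the curves $|y_i|=r$. So this number stays below $\sqrt\varepsilon$ for $\xi'$ near $\xi$. Uniqueness in Step 3 gives $\tilde u_{\xi'}=u_{\xi'}$. ∎

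By (11), $\rho\,dA$ differs from $\mu|_\Sigma$ by $o(1)$ in total variation. In particular $\int|\rho|\,dA\le C$, and for each fixed $\sigma\in(0,r]$,

$$
\int_{\{|y_i|\le\sigma\}}\rho\,dA\to\kappa_i,\qquad\int_{\Sigma\setminus\bigcup_i\{|y_i|\le\sigma\}}|\rho|\,dA\to0. \tag{19}
$$

Also $a_i=\int Z_i\psi\,d\mu\to0$, because $\int Z_i\,d\mu=0$.

## 5. The reduced energy

With $u=u_\xi$ and $\rho=\varepsilon^2Ve^u$, define the $C^1$ function

$$
E_\varepsilon(\xi)=\int_\Sigma(2-u)\,\rho\,dA,\qquad\xi\in\Omega .
$$

**Proposition 4.**

1. *For small $\varepsilon$, we have $a=0$ at every critical point of $E_\varepsilon$.*
2. *As $\varepsilon\to0$, $dE_\varepsilon\to dF$ uniformly on $\Omega$.*

*Proof.* Let $\dot\xi$ be a tangent vector at $\xi$, with components $c_i=dy_i(\dot\xi_i)\in M_i$ and $|c|=1$. A dot denotes the derivative in the direction $\dot\xi$ at a fixed point of $\Sigma$.

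Differentiate (8), multiply by $\rho$ and integrate. By the symmetry of $G_\xi$,

$$
\int\rho\,\dot u\,dA=\int u\,\dot\rho\,dA+\iint\dot G_\xi(x,x')\rho(x)\rho(x')\,dA\,dA .
$$

Since $\dot\rho=\rho\dot u$, we obtain the exact formula

$$
\dot E_\varepsilon=\int(\rho\dot u-u\dot\rho)\,dA=-2\sum_ia_i\cdot\int\rho\,\dot Z_i\,dA .
$$

Let $X$ be the vector field equal to $\eta(y/r)\,c_i$ on $D_i$ and to zero outside $D$. It is tangent to $\partial\Sigma$. Differentiating the identity $y_i(\xi_i)=0$ shows that $\dot y_i=-c_i$ at $\xi_i$, so $\dot y_i=-c_i+O(|y_i|)$. Since $|y_i|\le\varepsilon$ on the support of $Z_i$,

$$
\dot Z_i=\varepsilon^{-1}D\zeta_i(y_i/\varepsilon)\,\dot y_i=-XZ_i+O(1).
$$

Therefore

$$
\dot E_\varepsilon=2\sum_ia_i\cdot\int\rho\,XZ_i\,dA+O(|a|). \tag{20}
$$

We evaluate the sum in two ways.

*Proof of 1.* Use (11), rescale, and integrate by parts using $\partial_jb=-2s_jb$. This gives

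$$
\varepsilon\int\rho\,XZ_i\,dA=\int_{\Pi_i}\big(D\zeta_i(z)\,c_i\big)\,b\,dz+O(\|\psi\|)=2\gamma_ic_i+o(1).
$$

If $a\neq0$, choose $c=a/|a|$. Then (20) gives $\varepsilon\dot E_\varepsilon\ge(4\min_i\gamma_i-o(1))|a|>0$, so $\xi$ is not a critical point.

*Proof of 2.* The Euclidean divergence theorem on $D_i$ gives

$$
0=\int_{D_i}\operatorname{div}(\varepsilon^2w_ie^uX)\,dy=\int_{D_i}(\operatorname{div}X+X\log w_i+Xu)\,\rho\,dA .
$$

Insert (9), sum over $i$, and symmetrize the double integral, which converges absolutely by Lemma 1. With $Q(x,x')=(X_x+X_{x'})G(x,x')$, we get

$$
2\sum_ia_i\cdot\int\rho\,XZ_i\,dA=2\sum_i\int_{D_i}(\operatorname{div}X+X\log w_i)\,\rho\,dA+\iint Q(x,x')\rho(x)\rho(x')\,dA\,dA. \tag{21}
$$

The singularity of $G$ cancels in $Q$. On $D_i\times D_i$,

$$
(X_y+X_{y'})\log|y-y'|=\big(\eta(y/r)-\eta(y'/r)\big)\,\frac{c_i\cdot(y-y')}{|y-y'|^2},
$$

which is bounded and vanishes near $(0,0)$. For $i>k$ the reflected term gives the same expression with $\bar y'$ in place of $y'$, because $c_i$ is real and $\eta$ is radial. Thus $Q$ is uniformly bounded on $\Sigma\times\Sigma$, and it equals $(c_i\cdot\nabla_y+c_j\cdot\nabla_{y'})H_{ij}$ on a neighbourhood of $(\xi_i,\xi_j)$ of fixed size. Also $\operatorname{div}X=0$ near each $\xi_i$.

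By (19) and the equicontinuity noted in Section 2, the right side of (21) is

$$
2\sum_i\kappa_i\,c_i\cdot\nabla\log w_i(0)+\sum_{i,j}\kappa_i\kappa_j\,(c_i\cdot\nabla_y+c_j\cdot\nabla_{y'})H_{ij}(0,0)+o(1),
$$

uniformly in $\xi$ and $c$. By (4), this equals $dF(\xi)\dot\xi+o(1)$. Since $a\to0$, the claim follows from (20). ∎

## 6. Proof of the theorem

Fix a point in each connected component of $\Omega$. On that component, add a constant to $E_\varepsilon$ so that it agrees with $F$ at this point. By Proposition 4(2), we then have $E_\varepsilon\to F$ in $C^1_{\rm loc}(\Omega)$.

Let $U_0\subset\Omega$ be a compact neighbourhood of $K$, and let $\theta\in C_c^\infty(\Omega)$ equal $1$ near $U_0$. The functions $F+\theta(E_\varepsilon-F)$ are defined on all of $\Xi$, agree with $E_\varepsilon$ near $U_0$, and converge to $F$ in $C^1$. By stability, each closed neighbourhood $U\subset U_0$ of $K$ contains a critical point of $E_\varepsilon$ for all sufficiently small $\varepsilon$. Let $\xi^\varepsilon$ be a critical point in $U_0$ nearest to $K$. Then $\operatorname{dist}(\xi^\varepsilon,K)\to0$.

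Put $u_\varepsilon=u_{\xi^\varepsilon}$ and $\lambda_\varepsilon=\varepsilon^2\int Ve^{u_\varepsilon}dA$. By (19), $\lambda_\varepsilon\to\sum_i\kappa_i=4\pi m$. By Proposition 4(1), $a=0$, so (9) shows that $(u_\varepsilon,\lambda_\varepsilon)$ solves (1). Proposition 3 gives the stated form of $u_\varepsilon$.

Since $K$ is compact, $\xi^\varepsilon\to\xi\in K$ along a subsequence. Then $u_\varepsilon(\xi_i^\varepsilon)\to+\infty$ for each $i$, while $u_\varepsilon$ stays bounded on compact subsets of $\Sigma\setminus\{\xi_1,\dots,\xi_n\}$. Finally, $\lambda_\varepsilon Ve^{u_\varepsilon}/\int Ve^{u_\varepsilon}dA=\rho$, and (19) gives $\rho\,dA\rightharpoonup\sum_i\kappa_i\delta_{\xi_i}$. ∎
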